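# Leaderless Consensus of Euler-Lagrange Systems with Arbitrary Group Models and Disturbances of Unknown Order over Switching Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers heterogeneous uncertain Euler-Lagrange agents that must agree, without a leader, on a linear reference model and on one of its trajectories, while rejecting persistent disturbances. Wang, Zhang, Baldi and Zhong solved this problem for a static graph, with gains chosen from global information, a bounded group velocity, and a known number of disturbance frequencies. We remove these four restrictions. One distributed law, with arbitrary positive gains, works on every uniformly jointly connected directed network, for every group model however unstable, and for disturbances from a linear exosystem of unknown order. The agents follow the averaged model exactly if it has no exponentially growing mode. Otherwise they follow a model within any prescribed tolerance of it. We also prove that the tolerance cannot be zero, that communication pauses cannot be arbitrary, and that no uniformly Lipschitz controller of fixed order rejects all the disturbances with a bounded state.

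## I. Introduction

Euler-Lagrange (EL) equations describe manipulators and many other mechanical systems. Adaptive control handles their uncertain parameters [1], and an adaptive internal model [2] can also reject sinusoidal disturbances of unknown frequencies [3], [4]. The order of this internal model is fixed in advance from the number of sinusoids.

In leader-following consensus, a leader supplies the trajectory that all agents must track. For EL agents with disturbances, this problem has been solved over switching networks [5]. Exponentially unstable leaders over jointly connected networks were recently treated in [6], [7], for agents that share a known system matrix.

Without a leader, the model itself must be agreed upon. Baldi and Frasca [8] showed how heterogeneous oscillators can learn such a *group model*. Yan, Chen and Middleton [9] treated linear agents whose matrices converge faster than the group model grows. Related rate conditions appear in [10] and, in discrete time, in [11]. An adaptive, fully distributed design for a class of continuous-time agents is given in [12]; see [11] for an account of this line of work.

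The closest work to ours is that of Wang, Zhang, Baldi and Zhong [13], who combined group model learning with disturbance rejection for EL agents. Their theorem needs a static graph, observer gains that are large in terms of the Laplacian and the unknown group model, a bounded group velocity, and a known number of sinusoids. The velocity hypothesis restricts the initial data, since even an average of stable matrices may be unstable.

On a switching network, large gains do not in general make averaging outrun an unstable model. We use a different mechanism. Each agent passes its running average through a smooth staircase with a vanishing one-sided bias. After a finite time all outputs are *identical*, so no mismatch is left for the unstable modes to amplify. Eventual exact agreement is known in distributed computing as stabilizing consensus [14]–[16]. The MinMax algorithms of [14] reach it by selecting one agent's input. The staircase stays close to the average and needs no extra communication.

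Our contributions are the following.

1. Theorem 1 solves the problem on all uniformly jointly connected directed networks, with no gain condition, no restriction on the group model, and no bound on the order of the disturbance. We know of no earlier leaderless result for arbitrarily unstable group models on this class of networks, even for linear agents.
2. Theorem 2 keeps the observer of [13], extends it to switching networks, and drops the velocity hypothesis. On static graphs, its gain condition is the exact threshold for that observer.
3. Theorem 3 rules out three natural strengthenings of Theorem 1. In particular, no causal law can always follow the exact averaged model.

Section II states the problem. Section III constructs the observer and the compensator, and Section IV proves the main results. Section V works out two examples, and Section VI concludes.

**Notation:** $\|\cdot\|$ is the Euclidean or induced norm, and $\|\cdot\|_F$ is the Frobenius norm. The largest real part of an eigenvalue of $S$ is $\sigma(S)$. We write $D=d/dt$ and $\operatorname{osc}(x)=\max_{i,j}\|x_i-x_j\|$. The floor of a matrix is taken entrywise. The letter $c$ denotes positive constants, independent of time, that may change from line to line.

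## II. Problem Formulation

The $N$ agents obey

$$\mathcal M_i(q_i)\ddot q_i+\mathcal C_i(q_i,\dot q_i)\dot q_i+G_i(q_i)=\tau_i+d_i,\qquad q_i\in\mathbb R^n, \tag{1}$$

where $\tau_i$ is the control torque. The disturbance satisfies

$$P_i(D)d_i=0 \tag{2}$$

for a monic real polynomial $P_i$ whose coefficients and degree $r_i\ge1$ are unknown. The biased sums of sinusoids in [13] correspond to $P_i(z)=z\prod_k(z^2+\varpi_k^2)$.

We take $\mathcal M_i$ continuously differentiable and $\mathcal C_i,G_i$ locally Lipschitz, with the usual properties:

1. $\mathcal M_i$ is symmetric, and $k_{\underline m}I\le \mathcal M_i\le k_{\overline m}I$ for some positive constants.
2. $\mathcal M_i(q)x+\mathcal C_i(q,\dot q)y+G_i(q)=Y_i(q,\dot q,x,y)\Theta_i$, where $Y_i$ is known and locally Lipschitz, and $\Theta_i\in\mathbb R^p$ is unknown.
3. $\dot{\mathcal M}_i-2\mathcal C_i$ is skew symmetric.

The edge $j\to i$ has a piecewise continuous weight $a_{ij}(t)\in[0,\bar a]$, with $a_{ii}=0$. The Laplacian is $\mathcal L(t)$.

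**Assumption 1.** There are $T,\delta>0$ such that, for every $t\ge0$, the edges $j\to i$ with $\int_t^{t+T}a_{ij}\ge\delta$ contain a spanning tree.

The root may change with $t$, and the agents know none of $N,T,\delta,\bar a$. The next lemma is standard [17]. We prove it to cover changing roots.

**Lemma 1.** Let Assumption 1 hold and let $\mu>0$. There are $c,\rho>0$ such that all solutions of

$$\dot x_i=\mu\sum\nolimits_j a_{ij}(t)(x_j-x_i) \tag{3}$$

satisfy

$$\operatorname{osc}(x(t))\le ce^{-\rho(t-s)}\operatorname{osc}(x(s)),\qquad t\ge s\ge0. \tag{4}$$

Moreover, $x_i-x^\infty$ and $\dot x_i$ are $O(e^{-\rho t})$, where $x^\infty=\sum_ju_jx_j(0)$. The weights $u_j\ge0$ sum to one and depend only on $\mu$ and the network.

*Proof.* The transition matrix $\Phi(t,s)$ of (3) is row stochastic. With $\nu=\mu N\bar a$, we have $\partial_t\Phi_{ij}\ge-\nu\Phi_{ij}+\mu a_{ij}\Phi_{jj}$. Hence, over a window of length $T$, the diagonal entries and the entries of the tree edges are at least $\gamma=e^{-\nu T}\min\{1,\mu\delta\}$.

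Among $N^2$ consecutive windows, some vertex is the root at least $N$ times. Consider the set reached from it using at most one tree edge per window. This set never shrinks, and it grows in each of those $N$ windows until it contains all vertices. Thus one column of $\Phi(s+N^2T,s)$ has all entries at least $\gamma^{N^2}$, and this matrix contracts $\operatorname{osc}$ by the factor $1-\gamma^{N^2}$.

The convex hulls of the $x_i(t)$ are nested, so (4) follows and the hulls shrink to a point $x^\infty$. We have $\|x_i-x^\infty\|\le\operatorname{osc}(x)$, $\|\dot x_i\|\le\nu\operatorname{osc}(x)$, and $u_j=\lim_t\Phi_{ij}(t,0)$. ∎

**Remark 1.** Let $\rho(\mu)>0$ be the supremum of the rates allowed in (4). On a static graph the Jordan form gives $\rho(\mu)=\mu\lambda_1$, where $\lambda_1$ is the least real part of a nonzero eigenvalue of $\mathcal L$.

Each agent proposes a system matrix and an initial state, $X_i(0)=[S_i(0),\chi_i(0)]\in\mathbb R^{n\times(n+1)}$. For a given $\mu$, the *averaged model* is
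$$X^\infty=[S^\infty,\chi^\infty]=\sum\nolimits_ju_jX_j(0).$$
On a static graph, $S^\infty$ is the group model of [13].

All control laws below are deterministic. A law is *causal* if the motion on $[0,t]$ depends on the network only through its weights on $[0,t)$. A causal law is *distributed* if it has the following property. Whenever a set of agents receives no edge from outside during a given interval, its evolution on that interval is determined by its members' starting states (including memory), their disturbances, and the weights inside the set.

**Problem 1 (Leaderless Consensus with Tolerance $h$).** Given $\mu>0$ and $h\ge0$, find a distributed law with the following property. For all networks satisfying Assumption 1, all disturbances (2), and all $q_i(0),\dot q_i(0),X_i(0)$, the solution exists on $[0,\infty)$ and

$$q_i-\eta_0\to0,\qquad \dot q_i-\dot\eta_0\to0\quad\text{for all }i,\qquad \eta_0(t)=e^{S^*t}\chi^*, \tag{5}$$

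for some $X^*=[S^*,\chi^*]$ whose entries are within $h$ of those of $X^\infty$.

The tolerance concerns only the choice of the common trajectory. For every $h$, (5) gives $q_i-q_j\to0$ and $\dot q_i-\dot q_j\to0$.

## III. Distributed Observer and Dynamic Compensator

### A. Design of a distributed observer

Fix $h>0$ and a smooth function $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $t\ge0$ and $x\in\mathbb R$, define

$$Q(t,x)=h\Big[k+1-\varphi\big((t+3)(k+1-x/h)\big)\Big],\qquad k=\lfloor x/h\rfloor. \tag{6}$$

**Lemma 2.** The function $Q$ is smooth. If $t\,(x(t)-x^\infty)\to0$, then $Q(t,x(t))=h\lfloor x^\infty/h\rfloor$ for all large $t$.

*Proof.* For an integer $k$, apply (6) in the two cells adjacent to $kh$. This gives

$$Q(t,x)=kh\quad\text{whenever}\quad k-\frac1{t+3}\le\frac xh\le k+1-\frac2{t+3}. \tag{7}$$

So $Q$ is locally constant near each cell boundary, and it is smooth inside each cell. Now let $k=\lfloor x^\infty/h\rfloor$. The left inequality in (7) eventually holds because $x(t)/h\ge k-o(1/t)$. The right one eventually holds because $x^\infty/h<k+1$. ∎

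The bias in (7) matters when $x^\infty$ is a grid point, which different agents may approach from different sides.

Let $X_i=[S_i,\chi_i]$, and let $Q$ act entrywise. The observer of agent $i$ is

$$\dot X_i=\mu\sum\nolimits_ja_{ij}(t)(X_j-X_i), \tag{8a}$$
$$\beta_i=\varphi\big(e^{-\sqrt{1+t}}\,\|e^{tS_i}\|_F^2\big), \tag{8b}$$
$$[\hat S_i,\hat\chi_i]=(1-\beta_i)X_i+\beta_iQ(t,X_i), \tag{8c}$$
$$\eta_i=e^{t\hat S_i}\hat\chi_i,\qquad v_i=\hat S_i\eta_i. \tag{8d}$$

The switch $\beta_i$ turns the rounding on when the model grows exponentially. A message consists of $n^2+n$ numbers, as in [13]. Since $\eta_i$ and $v_i$ are smooth functions of $(t,X_i)$, agent $i$ obtains their derivatives from (8a) by the chain rule.

**Lemma 3.** Under Assumption 1, put $X^*=X^\infty$ if $\sigma(S^\infty)\le0$, and $X^*=h\lfloor X^\infty/h\rfloor$ otherwise. With $\eta_0=e^{S^*t}\chi^*$,

$$\eta_i-\eta_0,\quad\dot\eta_i-\dot\eta_0,\quad v_i-\dot\eta_0,\quad\dot v_i-\ddot\eta_0\quad\text{tend to zero exponentially.} \tag{9}$$

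*Proof.* Write $S=S^\infty$. Suppose first that $\sigma(S)>0$. By continuity of eigenvalues,
$$\|e^{tS_i(t)}\|_F\ge e^{t\sigma(S_i(t))}\ge e^{t\sigma(S)/2}$$
for large $t$. Hence $\beta_i=1$ eventually. Lemmas 1 and 2 then give $[\hat S_i,\hat\chi_i]=X^*$ for large $t$, so the differences in (9) are eventually zero.

Suppose next that $\sigma(S)\le0$. Then $\|e^{sS}\|\le B(t):=c(1+t)^{n-1}$ for $0\le s\le t$. Fix $t$, and write $S_i=S_i(t)$ and $\Delta=S_i-S$. We have
$$e^{sS_i}-e^{sS}=\int_0^se^{(s-w)S}\Delta\, e^{wS_i}\,dw.$$
By Lemma 1, $tB\|\Delta\|\to0$. For large $t$, Gronwall's inequality therefore gives
$$\sup_{0\le s\le t}\|e^{sS_i}\|\le Be^{tB\|\Delta\|}\le2B,\qquad \|e^{tS_i}-e^{tS}\|\le2tB^2\|\Delta\|.$$
The first bound shows that $\beta_i=0$ eventually. The second, with Lemma 1, shows that $\eta_i-\eta_0$ and $v_i-\dot\eta_0$ decay exponentially. For large $t$,
$$\dot\eta_i-v_i=\int_0^te^{(t-s)S_i}\dot S_i(t)e^{sS_i}\,ds\;\chi_i+e^{tS_i}\dot\chi_i=O(tB^2e^{-\rho t}).$$
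Finally, $\dot v_i-\ddot\eta_0=\dot S_i\eta_i+\Delta\dot\eta_i+S(\dot\eta_i-\dot\eta_0)$, which also decays exponentially. ∎

**Remark 2.** The same proofs give two variants.

- *Static graphs.* Set $\beta_i\equiv0$ and replace $\mu$ by $\mu(1+t)$. This time change preserves $X^\infty$ and makes $X_i-X^\infty$ and $\dot X_i$ of order $(1+t)e^{-\rho t^2/2}$. The second half of the proof then applies with $B=e^{\|S\|t}$. Thus (9) holds with $X^*=X^\infty$ for every model, at the cost of an unbounded coupling gain.
- *Slow networks.* Set $\beta_i\equiv1$ and replace $t+3$ in (6) by a smooth $w(t)\ge3$ that tends to infinity. Then (9) holds with the rounded model on every network for which $w(t)(X_i-X^\infty)\to0$.

**Remark 3.** Equations (8b)–(8d) use the time elapsed since a common start. Longer messages make this unnecessary. Suppose agent $i$ has only a clock $\vartheta_i=t+o_i$ with an unknown offset $o_i\ge0$. Let it keep a list of readings $\vartheta$, each advancing at unit rate and carrying a mass $p_i(\vartheta)$. Initially the list holds its own reading with mass one. The masses of each reading are averaged by (3), an unlisted reading having mass zero. A list has at most $N$ entries. Define
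$$w_i(\vartheta)=\varphi\big(\vartheta_i\,p_i(\vartheta)\big),\quad w_i^0=1-\varphi\Big(2\sum_\vartheta w_i(\vartheta)\Big),\quad \hat t_i=\frac{w_i^0\vartheta_i+\sum_\vartheta w_i(\vartheta)\vartheta}{w_i^0+\sum_\vartheta w_i(\vartheta)}.$$
The denominator is at least $1/2$, so $\hat t_i$ is smooth in the masses and readings. By Lemma 1, the masses converge exponentially to limits that do not depend on $i$ and sum to one. Hence $w_i(\vartheta)$ is eventually $1$ if the limit is positive, and $0$ otherwise. So $\hat t_i=t+o^*$ for large $t$, with the same $o^*$ for all agents. Using $\hat t_i$ in (8b)–(8d) gives Lemma 3 with $\eta_0(t+o^*)$ in place of $\eta_0(t)$.

We next determine the reach of the observer of [13], which needs no clock:

$$\dot S_i=\mu_1\sum\nolimits_ja_{ij}(S_j-S_i),\qquad \dot\eta_i=S_i\eta_i+\mu_2\sum\nolimits_ja_{ij}(\eta_j-\eta_i),\qquad v_i=S_i\eta_i. \tag{10}$$

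Here $S^\infty$ is the average obtained with the gain $\mu_1$.

**Lemma 4.** Let Assumption 1 hold and let $\mu_1,\mu_2>0$.

(a) Suppose that

$$\sigma(S^\infty)<\min\{\rho(\mu_1),\rho(\mu_2)\}. \tag{11}$$

Then (10) satisfies (9) with $S^*=S^\infty$ and some $\chi^*$.

(b) Suppose that the graph is static, $N\ge2$, and $\sigma(S)\ge\lambda_1\min\{\mu_1,\mu_2\}$. Then there are initial data with $S^\infty=S$ for which $\operatorname{osc}(\eta)\not\to0$.

*Proof.* (a) Write $S=S^\infty$ and $\Delta_i=S_i-S$. Choose $b$ and $\rho$ with
$$\max\{\sigma(S),0\}<b<\rho<\min\{\rho(\mu_1),\rho(\mu_2)\}.$$
Regard $\Delta_i\eta_i$ as an input to (10). The unforced transition matrix is $\Phi(t,s)\otimes e^{S(t-s)}$, with $\Phi$ taken at the gain $\mu_2$. Its norm is at most $ce^{b(t-s)}$. Since the $\Delta_i$ are integrable, Gronwall's inequality gives $\eta_i=O(e^{bt})$. Hence $\Delta_i\eta_i=O(e^{(b-\rho)t})$. By (4) and variation of constants,
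$$\operatorname{osc}(\eta(t))\le ce^{(b-\rho)t}+c\int_0^te^{(b-\rho)(t-s)}e^{(b-\rho)s}ds=c(1+t)e^{(b-\rho)t}.$$
Therefore $g_i:=\dot\eta_i-S\eta_i$ decays exponentially.

Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $S$ for eigenvalues with negative and nonnegative real parts. The function
$$w(t)=\int_0^te^{S(t-s)}\Pi_-g_1(s)\,ds-\int_t^\infty e^{S(t-s)}\Pi_+g_1(s)\,ds$$
decays exponentially and satisfies $\dot w=Sw+g_1$. So $\eta_0=\eta_1-w$ solves $\dot\eta_0=S\eta_0$, and $\eta_i-\eta_0$ decays exponentially. The rest of (9) follows from $\dot\eta_i=S\eta_i+g_i$, $v_i=S\eta_i+\Delta_i\eta_i$, and $\dot v_i=S\dot\eta_i+\Delta_i\dot\eta_i+\dot S_i\eta_i$.

(b) Take an eigenvector $\mathcal Lw=\lambda w$ with $\operatorname{Re}\lambda=\lambda_1$. It is not constant, so we may scale it to have $w_i-w_j=1$ for some $i,j$. Put $\sigma=\sigma(S)$. The real part of an eigensolution of $\dot z=Sz$ gives a real solution with $\|z(t)\|\ge ce^{\sigma t}$.

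If $\sigma\ge\mu_2\lambda_1$, take $S_k\equiv S$ and $\eta_k=\operatorname{Re}(w_ke^{-\mu_2\lambda t})z$. This solves (10), and $\eta_i-\eta_j\not\to0$.

If $\sigma\ge\mu_1\lambda_1$, put $p_k=\operatorname{Re}(w_ke^{-\mu_1\lambda t})$. Then $S_k=S+p_kI$ and $\eta_k=y_kz$ solve (10) when
$$\dot y_k=p_ky_k+\mu_2\sum\nolimits_la_{kl}(y_l-y_k),\qquad y_k(0)=1.$$
By comparison, $y_k\ge\exp(-\int_0^\infty\max_l|p_l|)>0$. If $\operatorname{osc}(\eta)\to0$, then $\operatorname{osc}(y)=o(e^{-\sigma t})$. Consequently
$$\log(y_i/y_j)=o(e^{-\sigma t}),\qquad D\log(y_i/y_j)=\operatorname{Re}e^{-\mu_1\lambda t}+o(e^{-\sigma t}).$$
Integration over $[t,\infty)$ gives $\operatorname{Re}(e^{-\mu_1\lambda t}/\lambda)=o(e^{-\sigma t})$, which contradicts $\sigma\ge\mu_1\lambda_1$. ∎

**Remark 4.** On a static graph, (11) reads $\lambda_1\min\{\mu_1,\mu_2\}>\sigma(S^\infty)$. This is a rate condition of the kind found in [9]–[11]. The proof in [13] uses the stronger requirements

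$$\mu_2>\|S^\infty\|/\lambda_1,\qquad \mu_1\ge2\big(\mu_2\|\mathcal L\|+\|S^\infty\|\big)/\lambda_1. \tag{12}$$

### B. Design of a dynamic compensator

We filter the generalized momentum, as in [18], and express the disturbance through its own filtered copies, as in [2]–[4]. The filters are nested, so that the order need not be chosen in advance.

Property 3 gives $\dot{\mathcal M}_i=\mathcal C_i+\mathcal C_i^\top$. Hence

$$\mathcal M_i\dot q_i=L_i\Theta_i,\qquad D(\mathcal M_i\dot q_i)=\tau_i+d_i+H_i\Theta_i, \tag{13}$$

where $H_i\Theta_i=\mathcal C_i^\top\dot q_i-G_i$. Both regressors are known. Indeed, with $Y_i^0=Y_i(q_i,\dot q_i,0,0)$, take $L_i=Y_i(q_i,\dot q_i,\dot q_i,0)-Y_i^0$. Let the $l$th row of $H_i+Y_i^0$ be $\dot q_i^\top[Y_i(q_i,\dot q_i,0,\mathbf e_l)-Y_i^0]$, where $\mathbf e_l$ is the $l$th unit vector.

Choose any times $0=t_1\le t_2\le\cdots$ that tend to infinity. The compensator generates matrices $W_{ik}\in\mathbb R^{n\times(p+1)}$ by

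$$W_{i1}=Z_i+[L_i,\,0],\qquad \dot Z_i=-2W_{i1}-[H_i,\,\tau_i], \tag{14a}$$
$$W_{ik}=0\ \text{ on }[0,t_k],\qquad \dot W_{ik}=-2W_{ik}+W_{i,k-1}\ \text{ for }t>t_k,\qquad k\ge2. \tag{14b}$$

Only finitely many stages are active at any time, and their number may grow as slowly as desired.

**Lemma 5.** There are constant vectors $\omega_{ik}$, zero for $k>r_i$, such that

$$d_i=\sum\nolimits_kW_{ik}\omega_{ik}+\varepsilon_i,\qquad\|\varepsilon_i(t)\|\le ce^{-t}, \tag{15}$$

as long as the solution exists. The constant $c$ does not depend on the torque.

*Proof.* Drop the index $i$. Put $\theta=\operatorname{col}(\Theta,1)$ and $y_k=W_k\theta$. By (13) and (14), $(D+2)y_1=d$, and $(D+2)y_k=y_{k-1}$ for $t>t_k$. These equations do not involve $\tau$, and they define each $y_k$ on all of $[0,\infty)$.

Expand $P(z)=(z+2)^r-\sum_{k=1}^r\psi_k(z+2)^{r-k}$ and set $\omega_k=\psi_k\theta$ for $k\le r$. Then $\varepsilon=d-\sum_{k\le r}\psi_ky_k$ is continuous. For $t>t_r$ it satisfies $(D+2)^r\varepsilon=P(D)d=0$. The bound follows. ∎

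## IV. Main Results

Choose any $\alpha>0$ and any symmetric positive definite $K_i$. Let

$$\dot q_{ri}=v_i-\alpha(q_i-\eta_i),\qquad \ddot q_{ri}=\dot v_i-\alpha(\dot q_i-\dot\eta_i),\qquad s_i=\dot q_i-\dot q_{ri}. \tag{16}$$

Write $Y_i=Y_i(q_i,\dot q_i,\ddot q_{ri},\dot q_{ri})$ and $m_i=\|Y_i\|_F^2+\sum_k\|W_{ik}\|_F^2$. The control law is

$$\tau_i=-K_is_i-m_is_i+Y_i\hat\Theta_i-\sum\nolimits_kW_{ik}\hat\omega_{ik}, \tag{17a}$$
$$\dot{\hat\Theta}_i=-Y_i^\top s_i,\qquad\dot{\hat\omega}_{ik}=W_{ik}^\top s_i,\qquad\hat\omega_{ik}(0)=0. \tag{17b}$$

This is a Slotine–Li law [1] with a nonlinear damping term $-m_is_i$ [19]. That term lets us prove $s_i\to0$ when the regressors are unbounded.

**Theorem 1.** For every $\mu>0$ and $h>0$, the law (8), (14), (17) solves Problem 1. Moreover:

(a) $X^*=X^\infty$ if $\sigma(S^\infty)\le0$, and $X^*=h\lfloor X^\infty/h\rfloor$ otherwise.

(b) Suppose $d_i$ is bounded. Suppose also that either $\eta_0$ is bounded, or $\dot\eta_0$ is bounded and $Y_i$ is bounded uniformly in $q_i$ on bounded sets of its other arguments. Then $\dot q_i$, $\tau_i$, $Z_i$, $\hat\Theta_i$, $m_i$ and $\sum_k\|\hat\omega_{ik}\|^2$ are bounded.

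*Proof.* The observer does not depend on the plants. Its outputs and their first derivatives are defined and locally bounded on $[0,\infty)$. We may therefore treat one agent and drop its index. On a bounded time interval, the closed loop is a finite-dimensional system, locally Lipschitz in the state. Let $[0,t_+)$ be its maximal interval of existence.

*Step 1: a Lyapunov estimate.* Put $\tilde\Theta=\hat\Theta-\Theta$ and $\tilde\omega_k=\hat\omega_k-\omega_k$. By Property 2, $\mathcal M\dot s+\mathcal Cs=\tau+d-Y\Theta$. Substituting (15) and (17a) gives

$$\mathcal M\dot s+\mathcal Cs=-Ks-ms+Y\tilde\Theta-\sum\nolimits_kW_k\tilde\omega_k+\varepsilon. \tag{18}$$

Define
$$U=\tfrac12s^\top\mathcal Ms,\qquad V=U+\tfrac12\|\tilde\Theta\|^2+\tfrac12\sum\nolimits_k\|\tilde\omega_k\|^2.$$
On bounded intervals the sum has finitely many nonzero terms. Let $\kappa$ be the least eigenvalue of $K$. Property 3, (17b) and (18) give

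$$\dot V=-s^\top Ks-m\|s\|^2+s^\top\varepsilon\le-\frac\kappa2\|s\|^2+\frac{\|\varepsilon\|^2}{2\kappa}. \tag{19}$$

By Lemma 5, $V$ is bounded and $s$ is square integrable on $[0,t_+)$. In particular, $s$ and the parameter estimates are bounded.

*Step 2: global existence.* Suppose $t_+<\infty$. The equation $\dot q=s+v-\alpha(q-\eta)$ bounds $q$ and $\dot q$, and hence $L$ and $H$. The first $p$ columns of $Z$ solve a stable linear equation driven by $L$ and $H$. So the first $p$ columns of $W_1$ are bounded. Its last column is bounded because $W_1\operatorname{col}(\Theta,1)=y_1$, with $y_1$ as in Lemma 5. Equation (14b) then bounds the other active stages. The whole state is bounded, a contradiction. Thus $t_+=\infty$.

*Step 3: convergence of $s$.* By the Cauchy–Schwarz inequality, $\|Y\tilde\Theta-\sum_kW_k\tilde\omega_k\|\le\sqrt{2mV}$. From (18),
$$\dot U\le-m\|s\|^2+\sqrt{2mV}\,\|s\|+\|s\|\|\varepsilon\|\le\tfrac12V+\|s\|\|\varepsilon\|\le c.$$
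Fix $\epsilon>0$. If $U(t)\ge\epsilon$ at a time $t\ge\epsilon/(2c)$, then $U\ge\epsilon/2$ on $[t-\epsilon/(2c),t]$. Since $U$ is integrable by Step 1 and Property 1, this cannot happen for arbitrarily large $t$. Hence $U\to0$, and $s\to0$.

*Step 4: consensus.* The error $e=q-\eta_0$ satisfies
$$\dot e+\alpha e=s+(v-\dot\eta_0)+\alpha(\eta-\eta_0).$$
The right side tends to zero by Step 3 and (9). Thus $e\to0$ and $\dot e\to0$. With Lemma 3, this proves (5) and (a).

*Step 5: boundedness.* In both cases of (b), $\dot\eta_0$ and $\ddot\eta_0=S^*\dot\eta_0$ are bounded. By (5), (9) and (16), so are $\dot q$, $\dot q_r$ and $\ddot q_r$. In the first case $q$ is bounded too. Hence $Y$, $L$ and $H$ are bounded. Since $d$ is bounded, so is $y_1$, and the argument of Step 2 bounds $Z$ and $W_1$ on $[0,\infty)$. By (14b),
$$\sup_t\|W_k\|_F\le2^{1-k}\sup_t\|W_1\|_F.$$
So $m$ is bounded. Step 1, (17a) and the Cauchy–Schwarz inequality now bound $\tau$. ∎

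**Theorem 2.** Let Assumption 1 and (11) hold. The law (10), (14), (17) achieves (5) with $S^*=S^\infty$ and some $\chi^*$, and Theorem 1(b) remains valid. In particular, all positive gains work when $\sigma(S^\infty)\le0$.

*Proof.* The proof of Theorem 1 uses the observer only through local boundedness and (9). Apply Lemma 4(a). ∎

**Remark 5.** If a bound $\bar r\ge r_i$ is known, one may keep only $\bar r$ stages and start them all at time zero. The law of Theorem 2 is then finite dimensional and uses no clock. Since (12) implies (11), it covers every case of [13, Theorem 1]. The variants in Remarks 2 and 3 can also be combined with (14) and (17).

One would like to have Theorem 1 with $h=0$, with no uniformity in Assumption 1, and with a compensator of fixed order. None of these is possible, even for the scalar plants $\ddot q_i=\tau_i+d_i$.

**Theorem 3.**

(a) Let $a,\mu>0$, $N=2$, $d_i=0$, $X_1(0)=[a,1]$ and $X_2(0)=[2a,1]$. For every causal law, distributed or not, there is a network satisfying Assumption 1 on which $q_1(t)-e^{S^\infty t}\chi\not\to0$ for every $\chi\ne0$. Hence Problem 1 is solvable if and only if $h>0$.

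(b) Let $N=4$. Every law that solves Problem 1 fails to achieve $q_1-q_2\to0$ for some initial data and some network of the following kind. The network is obtained from one satisfying Assumption 1 by inserting finite pauses during which all weights vanish.

(c) Consider one plant with a controller $\dot z=f(t,z,q,\dot q)$, $\tau=g(t,z,q,\dot q)$, where $z\in\mathbb R^m$. Let $f$ and $g$ be Lipschitz in $(z,q,\dot q)$ on bounded sets, uniformly in $t$. Suppose that, for every $2\pi$-periodic trigonometric polynomial $d$ of degree at most $\ell$, the closed loop has a bounded solution with $q,\dot q\to0$. Then $m\ge2\ell+1$.

*Proof.* (a) Let $T=(\ln3)/a$. In each slot $[kT,(k+1)T)$, activate exactly one of the two edges, with weight $a/\mu$. Every such network satisfies Assumption 1. Let $S_1,S_2$ solve (3). The interval $I_k=[S_1(kT),S_2(kT)]$ has length $a3^{-k}$ and contains $S^\infty$. According to the edge chosen, $I_{k+1}$ is its left or its right third.

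For $k\ge1$, put
$$\hat s_k=\frac1T\log\frac{q_1(kT)}{q_1((k-1)T)},$$
with $\hat s_k=0$ when this is undefined. By causality, $\hat s_k$ is fixed before the edge of the slot starting at $kT$ is chosen. Choose that edge so that $I_{k+1}$ is the outer third farther from $\hat s_k$. On the resulting network,
$$|\hat s_k-S^\infty|\ge a3^{-k}/6\qquad\text{for all }k\ge1.$$
If $q_1(t)=e^{S^\infty t}\chi+o(1)$ with $\chi\ne0$, then $S^\infty\ge a$ gives $\hat s_k-S^\infty=o(e^{-akT})=o(3^{-k})$. This is a contradiction. Since $\chi^\infty=1$, Problem 1 has no solution for $h=0$.

(b) Take $d_i=0$ and $S_i(0)=h+1$ for all $i$, with $\chi_1(0)=0$ and $\chi_2(0)=2h+1$. After any finite history, consider the motion of agent $i$ if it never receives an edge again. Since the law is distributed, this is also its motion when the network continues as a static star rooted at $i$. That network satisfies Assumption 1 and has $S^\infty=h+1$. So this motion differs by $o(1)$ from a function $y_i(t)=\chi e^{bt}$ with $b\ge1$, which we call the *forecast* of agent $i$.

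The distance between two distinct functions of this form tends to infinity. In particular, the forecast is unique. Initially $y_1(0)\le h<y_2(0)$, so $y_1\ne y_2$.

We build the network in rounds of two unit slots, with unit weights. The first slot has the edges $1\to3$ and $2\to4$, and it changes neither $y_1$ nor $y_2$. The second slot has $3\to2$, or $4\to1$, or both. During it, the sets $\{1,4\}$ and $\{2,3\}$ receive no edge from outside. The new pairs of forecasts in the three cases therefore have the form
$$(y_1,y_2^+),\qquad(y_1^+,y_2),\qquad(y_1^+,y_2^+).$$
If all three pairs agreed, we would have $y_1=y_2^+=y_1^+=y_2$. So some choice keeps the forecasts distinct. Make that choice, pause until $|q_1-q_2|\ge1$, and repeat.

Then $q_1-q_2\not\to0$. Each round contains a spanning tree, so the network without the pauses satisfies Assumption 1.

(c) Index the disturbances by their coefficients $b\in\mathbb R^{2\ell+1}$, and choose one solution as in the hypothesis for each $b$. Let $A_R$ be the set of $b$ whose solution stays in the ball of radius $R$. The formula $|b|_*=\max_{0\le s\le2\pi}|\int_0^sd_b|$ defines a norm.

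Let $b,b'\in A_R$, and let $\Delta$ denote differences between their solutions. Both $\Delta q$ and $\Delta\dot q$ tend to zero. On $[2\pi j,2\pi(j+1)]$, Gronwall's inequality therefore gives
$$|\Delta\tau|\le c_R\|\Delta z(2\pi j)\|+o(1)\qquad(j\to\infty).$$
Integrating $\Delta d=\Delta\ddot q-\Delta\tau$ and using periodicity, we obtain
$$|b-b'|_*\le2\pi c_R\liminf_{j\to\infty}\|\Delta z(2\pi j)\|.$$
So a finite $\epsilon$-separated subset of $A_R$ yields, for one large $j$, an $\epsilon/(4\pi c_R)$-separated subset of the ball of radius $R$ in $\mathbb R^m$. It therefore has $O(\epsilon^{-m})$ points, and $A_R$ is covered by $O(\epsilon^{-m})$ balls of radius $\epsilon$. If $m<2\ell+1$, every $A_R$ has Lebesgue measure zero. This is impossible, because the sets $A_1,A_2,\dots$ cover $\mathbb R^{2\ell+1}$. ∎

**Remark 6.** Since $a$ is arbitrary in (a), the threshold $\sigma(S^\infty)\le0$ for exact tracking cannot be raised to any positive number. The adversary in (a) is related to the contraction bounds of [20]. Part (b) adapts the delayed lossy-link impossibility of [15] to continuous time by adding two relays. Averaging still converges on that network. Thus mere convergence of (3) is insufficient, whereas any rate prescribed in advance suffices by Remark 2.

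**Remark 7.** Part (c) is a form of the internal model principle. It leaves open the familiar option of an unbounded gain. If the compensator is omitted and $K_i$ is replaced by $(1+t)^2K_i$, then (5) holds for every bounded piecewise continuous $d_i$. Indeed, Steps 1–4 apply with $\varepsilon=d$, because the last term in (19) remains integrable.

## V. Numerical Example

Both examples are computed in closed form.

First take the five two-link arms of [13], with unit edge weights. The roots $1,4,5$ form a cycle, so $S^\infty$ is the mean of their initial matrices:
$$S^\infty=\begin{bmatrix}0&1\\-4&0\end{bmatrix}.$$
The nonzero Laplacian eigenvalues are $1$, $2$ and $(3\pm\mathrm i\sqrt3)/2$. Condition (12) requires $\mu_2>4$ and $\mu_1>24$, so it does not cover the gains $\mu_1=\mu_2=2$ simulated in [13]. Since $\sigma(S^\infty)=0$, Lemma 4 and Theorem 2 apply to all positive gains.

Next take two scalar agents with $X_1(0)=[1,1]$, $X_2(0)=[2,1]$, $\mu=1$ and $h=0.1$. Alternate the edges $1\to2$ and $2\to1$, in this order, in slots of length $2$ with weight $(\ln3)/2$. Then
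$$S^\infty=1+\tfrac29+\tfrac2{81}+\cdots=\tfrac54.$$
Without rounding, the references $e^{tS_i(t)}$ would differ at $t=2k$ by at least $2k(e^2/3)^k$, which diverges. For $t\ge6$, however, both $S_i(t)$ lie in $[11/9,\,34/27]$ and $\beta_i=1$. By (7), the observer (8) gives $\eta_1(t)=\eta_2(t)=e^{1.2t}$ for all $t\ge6$. Theorem 1 then yields $q_i(t)-e^{1.2t}\to0$ under every disturbance (2).

## VI. Conclusion

Uncertain EL agents can reach leaderless consensus on every uniformly jointly connected directed network, for every group model and for disturbances of unknown order, without global information. The averaged model is followed exactly when it has no exponentially growing mode. Beyond that threshold, an arbitrarily small change of the model is sufficient and, in general, necessary. The analysis assumes exact measurements and clocks that run at the same rate, and it gives no convergence rate for the plants. Robustness to persistent noise remains to be studied.
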